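\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hy}{\hat y}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Cluster algebras that equal their upper cluster algebra]{On finitely generated cluster algebras that equal their upper cluster algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if the cluster algebra of a quiver, with arbitrary coefficients, is finitely generated and equal to its upper cluster algebra, then the quiver has a reddening sequence. In particular, every such algebra has a basis of theta functions indexed by all tropical points.
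\end{abstract}

\section{Introduction}

A cluster algebra $\cala$, as defined in \cite{FZ1}, is generated by rational functions that are produced from an initial seed by repeated mutation. Each of these cluster variables is a Laurent polynomial in every cluster. Hence $\cala$ lies in the upper cluster algebra $\calu$ of \cite{BFZ}, the ring of all functions with this property. To decide when $\cala$ is finitely generated, and when $\cala=\calu$, are Problems 1.23 and 1.25 of \cite{BFZ}. This paper relates both problems to the combinatorics of mutation.

\subsection{Green sequences}
A \emph{reddening sequence} for a quiver $Q$ is a sequence of mutations after which all $c$-vectors are negative. It is a \emph{maximal green sequence} if each of its mutations takes place at a vertex with positive $c$-vector.

After proving $\cala=\calu$ for unpunctured surfaces with one marked point, Canakci, Lee and Schiffler \cite[Section 1.3]{CLS} pointed out that this equality and the existence of a maximal green sequence went together in every example then known. Mills \cite{Mi} showed that maximal green sequences have to be replaced by reddening sequences. He conjectured the resulting equivalence, for principal coefficients over a suitably localized ground ring.

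With trivial coefficients, one direction fails. Closed surfaces of positive genus with at least two punctures have maximal green sequences \cite{BuM}, yet $\cala\neq\calu$ for them \cite{MW}. The other direction asserts that $\cala=\calu$ forces a reddening sequence. It has been verified for classes in which the two sides can be determined separately: rank three \cite{LLM}, finite mutation type \cite{Mi} and Banff quivers \cite{BM}. We prove it for all finitely generated cluster algebras.

\begin{thm}\label{thm intro}
Let $\cala$ be a cluster algebra of a quiver $Q$, with arbitrary coefficients. If $\cala$ is finitely generated and $\cala=\calu$, then $Q$ has a reddening sequence.
\end{thm}

We are not able to remove the hypothesis of finite generation. By Theorem \ref{thm main} below, finite generation over the field of coefficients is also necessary for the conclusion. So what remains of this direction of the conjecture is exactly the question whether $\cala=\calu$ can hold for an algebra that is not finitely generated. We know of no such example.

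\subsection{Bases}
A reddening sequence implies that the theta functions of \cite{GHKK} are Laurent polynomials. It also implies that the Donaldson--Thomas transformation is a cluster transformation, and that Jacobian algebras of non-degenerate potentials are finite dimensional; see \cite{DK}. For this reason, such sequences have been constructed by hand for many families of varieties, recently in \cite{Y}. Theorem \ref{thm intro} supplies one whenever the coordinate ring of an affine variety is both the cluster algebra and the upper cluster algebra of a quiver. In particular, over the field of coefficients, such a ring has a basis of theta functions indexed by all of $\ZZ^n$, as predicted by the duality conjecture of \cite{FG}.

\subsection{Methods}
We first show that finite generation makes all theta functions Laurent polynomials. For this we let the coefficients tend to zero, use the theorem of Hacon and Xu \cite{HX} to see that the limit is of finite type, and study the limit with the $K_2$-class of \cite{FG}. The valuative independence theorem of \cite{CMMM} is what allows arbitrary coefficients. Related degenerations of log Calabi--Yau varieties are used by Blum and Liu \cite{BL}, and the first infinitely generated upper cluster algebras were found in \cite{Sp,GHK}.

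We then show, by linear programming, that a smallest subquiver without reddening sequence carries a non-negative grading. The order on valuations used there is modeled on Qin's dominance order \cite{Q1}. Finally we extend this grading to a valuation that is non-negative on $\cala$ but not on $\calu$. This step generalizes a property of Qin's freezing operators \cite{Q2}.

\section{Main Result}

Let $Q$ be a quiver without loops and $2$-cycles, with vertices $1,\dots,n$ and exchange matrix $B=(b_{ij})$. Let $\cala$ and $\calu$ be its cluster algebra and upper cluster algebra with coefficients in a semifield $\PP$. The ground ring may be any ring between $\ZZ\PP$ and its field of fractions $K$. The following theorem contains Theorem \ref{thm intro}.

\begin{thm}\label{thm main}
Suppose that $\cala=\calu$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The $K$-algebra $K\otimes\cala$ is finitely generated.
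\item[(b)] All theta functions of $Q$ are Laurent polynomials.
\item[(c)] The quiver $Q$ has a reddening sequence.
\end{enumerate}
In this case the theta functions $\vt_g$, $g\in\ZZ^n$, form a basis of $K\otimes\cala$.
\end{thm}

\subsection{Coefficients}
Let $\cala_\bullet\subset\calu_\bullet$ be the algebras with principal coefficients $y_1,\dots,y_n$. A seed $t$ has cluster variables $x_{i;t}$, exchange matrix $B_t$ and the usual monomials $\hy_{j;t}$. In the initial seed, $\hy_j=y_j\prod_i x_i^{b_{ij}}$. The exchange relations read
\begin{equation}\label{eq exchange}
x_{k;t}\,x_k'=M\,(1+\hy_{k;t}),
\end{equation}
where $M$ and $\hy_{k;t}$ are Laurent monomials in the variables of $t$ other than $x_{k;t}$.

For $S\subset\{1,\dots,n\}$, the \emph{freezing} $(t,S)$ is the seed pattern obtained from $t$ by freezing all vertices outside $S$. Frozen variables are always inverted. We allow cluster monomials and theta functions to be multiplied by Laurent monomials in the frozen variables.

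Call an $n$-tuple $\eta$ in a field of characteristic zero \emph{admissible} if no nonzero polynomial with non-negative integer coefficients vanishes at $\eta$. After the substitution $y=\eta$, each cluster is still algebraically independent. Let $\cala(\eta)$ be the algebra generated over the field by the specialized cluster variables, and let $\calu(\eta)$ be the intersection of the Laurent polynomial rings of the specialized clusters. Both constructions commute with extension of the field.

The initial coefficients $\eta\in\PP^n$ of $\cala$ are admissible, and $K\otimes\cala=\cala(\eta)$ by the separation formula \cite[Theorem 3.7]{FZ4}. We also have $K\otimes\calu=\calu(\eta)$. Indeed, at a non-isolated vertex the exchange polynomial is a binomial whose coefficients are units, so exact division by it creates no denominators; and each isolated vertex contributes powers of a single constant. As $\QQ(\eta)$ embeds in $\CC$, we may assume that $K=\CC$, $\cala=\cala(\eta)$ and $\calu=\calu(\eta)$.

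\subsection{Theta functions}
When the initial seed is mutated at $k$, the $g$-vectors change by the bijection
\begin{equation}\label{eq trop}
g_k'=-g_k,\qquad g_j'=g_j+[b_{jk}]_+\,g_k-b_{jk}\min(g_k,0)\quad(j\neq k),
\end{equation}
see \cite{FZ4,DWZ}. The union $\Delta(B)\subset\RR^n$ of the $g$-vector cones consists of the vectors that become non-negative in some seed. Likewise $-\Delta(-B)$ consists of the vectors that become non-positive in some seed. We use the following results.

\begin{enumerate}
\item[(T1)] For each $g\in\ZZ^n$ there is a theta function $\vt_g=x^gF_g(\hy)$. Here $F_g$ is a power series with non-negative integer coefficients and constant term $1$, which depends only on $B$ and $g$. Let $\Theta$ be the set of $g$ for which $F_g$ is a polynomial. The $\vt_g$ with $g\in\Theta$ span over $\ZZ[y^{\pm1}]$ a subring of $\calu_\bullet$. Up to frozen factors these functions do not depend on the initial seed, and their indices change by \eqref{eq trop}. Those with $g\in\Delta(B)$ are the cluster monomials \cite{GHKK}.
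\item[(T2)] Setting $\hy_j=0$ in $F_g$ for all $j\notin S$ gives the series $F_{g|_S}$ of the full subquiver on $S$. This follows from \cite[Theorem 33]{Mu}; see also \cite{Q2}.
\item[(T3)] For admissible $\eta$, the $\vt_g(\eta)$ with $g\in\Theta$ are linearly independent. If integer weights are given to $x_1,\dots,x_n$, then the lowest weight of a term of $\sum c_g\vt_g(\eta)$ is the lowest weight of a term of some $\vt_g(\eta)$ with $c_g\ne0$ \cite[Theorem 1.1 and Section 1.3]{CMMM}.
\item[(T4)] The existence of a reddening sequence is preserved by mutation and by passing to full subquivers \cite{Mu}, and by reversing all arrows. It implies that the negative orthant lies in $\Delta(B)$, that $\Theta=\ZZ^n$, and that $\calu_\bullet$ is finitely generated over $\CC$ \cite[Section 8]{GHKK}.
\end{enumerate}

\subsection{Three lemmas}
The proof of Theorem \ref{thm main} rests on the following lemmas. In the last two, a vector $v$ assigns the degree $v_i$ to the $i$-th mutable variable of the given seed and the degree $0$ to frozen variables. If $v$ lies in the kernel of the exchange matrix, then all cluster variables are homogeneous. We call $v$ a \emph{non-negative grading} if moreover all their degrees are non-negative.

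\begin{lem}\label{lem theta}
If $\cala(\eta)=\calu(\eta)$ is finitely generated, then $\Theta=\ZZ^n$.
\end{lem}

\begin{lem}\label{lem extend}
Let $v\in\RR^S$ be a non-negative grading of a freezing $(t,S)$ of $\cala_\bullet$. Then every term in the Laurent expansion in $t$ of every cluster variable of $\cala_\bullet$ has non-negative degree.
\end{lem}

\begin{lem}\label{lem grading}
Suppose that $\Theta=\ZZ^n$ and that $Q$ has no reddening sequence, but that every proper full subquiver of every quiver mutation equivalent to $Q$ has one. Then $Q$ has a nonzero non-negative grading.
\end{lem}

They are proved in Sections \ref{sect theta}, \ref{sect extend} and \ref{sect grading}, respectively.

\begin{proof}[Proof of Theorem \ref{thm main}]
Lemma \ref{lem theta} shows that (a) implies (b).

Assume (b), and suppose that $Q$ has no reddening sequence. Choose a seed $t$ and a set $S$ of smallest possible size such that the full subquiver of $t$ on $S$ has no reddening sequence. By (T2), all theta functions of this subquiver are Laurent polynomials. Lemma \ref{lem grading} therefore gives a non-negative grading $v$ of $(t,S)$, with $v_i>0$ for some $i\in S$. By Lemma \ref{lem extend}, all terms of all elements of $\cala(\eta)$ have non-negative degree in the seed $t$. On the other hand, the theta function with index $-e_i$ in $t$ specializes to an element of $\calu(\eta)$. By positivity it contains the monomial $x_{i;t}^{-1}$, whose degree is negative. This contradicts $\cala=\calu$ and proves (c).

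The image of $\calu_\bullet$ under $y=\eta$ lies between $\cala(\eta)$ and $\calu(\eta)$, so it equals both. Thus (c) implies (a) by (T4). The same reasoning applies to the span of the theta functions, which are linearly independent by (T3).
\end{proof}

\section{Proof of Lemma \ref{lem theta}}\label{sect theta}

We first prove a finiteness statement for degenerations. We use it once to pass from $\eta$ to generic coefficients, and once more to let these coefficients tend to zero.

\subsection{Degenerations}
Let $z$ be a new variable and let $\calo=\CC[z]_{(z)}$. A \emph{monomial valuation} gives a weight to each variable and sends a Laurent polynomial to the lowest weight of its terms. Put $\omega=d\log x_1\wedge\dots\wedge d\log x_n$.

\begin{prop}\label{prop mmp}
Let $V$ be a finitely generated normal $\CC(z)$-algebra with field of fractions $\CC(z,x_1,\dots,x_n)$, such that $\omega$ has no zeros or poles in codimension one on $\Spec V$. Let $w_1,\dots,w_m$ be distinct monomial valuations with integer weights and $w_j(z)=1$. Then
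\[R=\{f\in V\mid w_j(f)\ge0\text{ for all }j\}\]
is a finitely generated $\calo$-algebra.
\end{prop}

\begin{proof}
We use \cite[Theorem 1.1]{HX}. It says that a dlt pair $(Y,\Delta)$, projective over a normal variety $Z$, has a good minimal model over $Z$, provided that it has one over an open set $Z^\circ$ whose preimage meets every stratum of $\lfloor\Delta\rfloor$.

Choose generators of $V$ that lie in $R$. Let $Z$ be the spectrum of the normalization of the algebra that they generate over $\CC[z,1/h]$, where $h\in\CC[z]$ and $h(0)\neq0$. For suitable $h$, the form $\Omega=d\log z\wedge\omega$ has no zeros or poles in codimension one on $Z^\circ=Z\setminus\{z=0\}$. Each $w_j$ has a center on $Z$. Take a projective log resolution $Y\to Z$ on which each $w_j$ is the order of vanishing along a prime divisor $E_j$. We may assume that the reduced sum $\Gamma$ of the exceptional divisors and the components of $\dv z$ has simple normal crossings. Since $\Omega$ is the invariant form of a torus, it has at most a simple pole along any divisor, and it does have a pole along the toric divisors $E_j$.

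Let $E=\sum E_j$ and $\Delta=\Gamma-\epsilon(\dv z+E)$ for a small rational number $\epsilon>0$. Then $(Y,\Delta)$ is dlt, and
\[K_Y+\Delta\sim_\QQ G,\qquad G=\dv\Omega+\Gamma+\epsilon(\dv z-E)\ge0 .\]
The support of $G$ contains every component of $\dv z$ except the $E_j$. Its remaining components are exceptional. In particular, over $Z^\circ$ the divisor $K_Y+\Delta$ is equivalent to an effective exceptional divisor, so a good minimal model exists there by \cite[Theorem 1.8]{Bi}. The divisor $\lfloor\Delta\rfloor$ consists of the components of $\Gamma$ that are not in $\dv z$. By normal crossings, none of its strata lies in $\{z=0\}$.

Hence $(Y,\Delta)$ has a good minimal model over $Z$, and $\bigoplus_l H^0(Y,lG)$ is finitely generated, where $l$ runs over the multiples of a suitable integer. The union of the spaces $H^0(Y,lG)$ is a quotient of this ring. By normality of $Z^\circ$, that union consists of the regular functions $f$ on $Z^\circ$ with $w_j(f)\ge0$ for all $j$. Tensoring with $\calo$ gives $R$.
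\end{proof}

The hypotheses on $V$ hold for every finitely generated $\calu(\eta)$ over $\CC(z)$. Indeed, this ring is normal, and each cluster torus is open in its spectrum. These tori meet every prime divisor, since otherwise a function with a pole only along the missing divisor would belong to $\calu(\eta)$. On each of them, $\pm\omega$ is the invariant form.

\subsection{Generic coefficients}
Let $\eta'\in\CC^n$ be algebraically independent over $\QQ$.

\begin{prop}\label{prop generic}
If $\cala(\eta)=\calu(\eta)$ is finitely generated, then $\calu(\eta')$ is finitely generated and has the basis $\vt_g(\eta')$, $g\in\Theta$.
\end{prop}

\begin{proof}
Let $\|f\|$ be the largest absolute value of an exponent of some $x_i$ in $f$. Let $\calu_k(\eta)$ be the space of all $f\in\calu(\eta)$ with $\|f\|\le k$. By positivity, the set $\Theta_k=\{g\in\Theta\mid\|\vt_g\|\le k\}$ is the same for all admissible coefficients. Since $\cala(\eta)=\calu(\eta)$, the theta functions span $\calu(\eta)$. By (T3), those indexed by $\Theta_k$ form a basis of $\calu_k(\eta)$.

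Apply Proposition \ref{prop mmp} to $V=\calu(\eta)\otimes\CC(z)$ and to the $2n$ valuations that give weight $\pm1$ to one $x_i$ and weight $0$ to the others. Then
\[R/zR=\bigoplus_k\calu_k(\eta)/\calu_{k-1}(\eta)\]
is finitely generated. So there is a number $d$ such that each $\calu_k(\eta)$ is spanned by the products $\vt_{g_1}\cdots\vt_{g_r}$ with $g_i\in\Theta_d$ and $\sum\|\vt_{g_i}\|\le k$. By (T1) and (T3), these products are combinations of the $\vt_g$, $g\in\Theta_k$, with coefficients in $\ZZ[y^{\pm1}]$. The matrix of coefficients has rank $|\Theta_k|$ at $\eta$, hence also at $\eta'$. Thus the span of all $\vt_g(\eta')$ is a finitely generated algebra.

It remains to show that $\dim\calu_k(\eta')\le\dim\calu_k(\eta)$. Among the $f$ with $\|f\|\le k$, the space $\calu_k(\eta)$ is already cut out by finitely many seeds $t$. The condition imposed by $t$ is
\[(x_1\cdots x_n)^kf=(x_1\cdots x_n)^kf_t\]
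for a Laurent polynomial $f_t$ in the cluster $t$. The support of $f_t$ lies in a finite set that depends only on $k$ and $t$. Expanding both sides in $t$ gives a linear system for the coefficients of $f$ and the $f_t$, with entries in $\ZZ[y^{\pm1}]$, in which $f$ determines the $f_t$. The dimension of the space of solutions at $\eta'$ is at most that at $\eta$.
\end{proof}

\subsection{The limit}
The tuple $z\eta'$ is also algebraically independent over $\QQ$. Hence $V=\calu(z\eta')$ is finitely generated over $\CC(z)$ and has the basis $\vt_g(z\eta')$, $g\in\Theta$. Apply Proposition \ref{prop mmp} to the single valuation with $w(z)=1$ and $w(x_i)=0$ for all $i$. We obtain a normal, finitely generated $\calo$-algebra $R$. Since $\vt_g(z\eta')\equiv x^g$ modulo $z$, we have
\[R=\bigoplus_{g\in\Theta}\calo\,\vt_g,\qquad R/zR=\bigoplus_{g\in\Theta}\CC\,x^g .\]
In particular $zR$ is a prime ideal.

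Consider the class
\[\xi=\sum_{i<j}b_{ij}\{x_i,x_j\}+\sum_j\{z\eta'_j,x_j\}\in K_2\big(\CC(z,x_1,\dots,x_n)\big)\otimes\QQ .\]
The terms that involve $x_k$ add up to $\{\hy_k,x_k\}$. By \eqref{eq exchange} and the Steinberg relation, this symbol equals $\{\hy_k,M\}-\{\hy_k,x_k'\}$. So $\xi$ is a combination of symbols of units on the initial torus, and also on each of the $n$ adjacent tori. As principal coefficients have full rank, $V$ is the ring of regular functions on the union of these $n+1$ tori \cite[Corollary 1.9]{BFZ}. As before, this union meets every prime divisor of $\Spec V$. Therefore the tame symbol of $\xi$ is trivial at all height one primes of $R$ other than $zR$. At $zR$ it is $(x_1\cdots x_n)^{\pm1}$.

The divisors of the tame symbols of any class add up to zero as a cycle of codimension two, because the Gersten complex is a complex \cite{R}. Hence the element $x_1\cdots x_n$ of the Noetherian domain $R/zR$ has order zero at every height one prime. This order is a length, so the element lies in no such prime. By Krull's principal ideal theorem it is a unit. Thus $R/zR$ contains every $x_i^{\pm1}$, and $\Theta=\ZZ^n$. \qed

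\section{Proof of Lemma \ref{lem extend}}\label{sect extend}

From now on, monomial valuations have real weights on the cluster variables and frozen variables of a seed. We write $\inn_w(f)$ for the sum of the terms of lowest weight of $f$, and we extend $\inn_w$ to quotients. By \eqref{eq exchange}, the initial forms of the variables of a mutated seed are again algebraically independent. So a valuation that is monomial in one seed is monomial in all seeds, and its weights change piecewise linearly. We put
\[\theta_t(w)=\big(w(\hy_{1;t}),\dots,w(\hy_{n;t})\big).\]

\begin{prop}\label{prop initial}
Let $(t_0,S)$ be a freezing of $\cala_\bullet$. Let $w$ be a monomial valuation such that the coordinates $\theta_j$ of $\theta_{t_0}(w)$ vanish for $j\in S$ and are linearly independent over $\QQ$ for $j\notin S$. Then the initial form in $t_0$ of any cluster monomial of $\cala_\bullet$ is a cluster monomial of the freezing.
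\end{prop}

\begin{proof}
The weights $w$ define a grading of the freezing. For each of its seeds $s$, which is also a seed of $\cala_\bullet$, the variables of $s$ are homogeneous and $w(\hy_{j;s})=\theta_j$ for all $j$. It follows that $\inn_w$ maps $\calu_\bullet$ into the upper cluster algebra $\calu^\dagger$ of the freezing.

For a seed $t$ of $\cala_\bullet$, let $\Gamma_t$ be the free abelian group generated by the $\inn_w(x_{i;t})$ and the $y_j$. We claim that $\Gamma_t=\Gamma_s$ for some seed $s$ of the freezing. This suffices. Indeed, each $\inn_w(x_{i;t})$ is then a Laurent monomial in $s$ that lies in $\calu^\dagger$, so its exponents at the vertices in $S$ are non-negative.

The claim holds for $t=t_0$. Assume it for $t$, and let $t'=\mu_k(t)$. If $w(\hy_{k;t})\neq0$, then $\Gamma_{t'}=\Gamma_t$ by \eqref{eq exchange}. So suppose that $w(\hy_{k;t})=0$, and put $Y=\inn_w(\hy_{k;t})$. For $\gamma\in\Gamma_t$, let $e(\gamma)$ be the exponent of $\inn_w(x_{k;t})$ in $\gamma$. Then \eqref{eq exchange} gives
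\begin{equation}\label{eq gamma}
\Gamma_{t'}=\{\gamma\,(1+Y)^{-e(\gamma)}\mid\gamma\in\Gamma_t\}.
\end{equation}
Each $x_{j;s}$ is a homogeneous element of $\calu_\bullet$, so it lies in the group ring of $\Gamma_{t'}$. As $1+Y$ is not a unit of that ring, the number $c_j=e(x_{j;s})$ is non-negative.

There is a non-degenerate Poisson bracket that is log-canonical in every seed and satisfies $\{\hy_{k;t},x_{i;t}\}=\delta_{ik}\,\hy_{k;t}x_{i;t}$ and $\{\hy_{k;t},y_j\}=0$; see \cite{GSV}. It is homogeneous for $w$, so $\{Y,\gamma\}=e(\gamma)Y\gamma$ for all $\gamma\in\Gamma_t$. The element $\prod_j\hy_{j;s}^{\,c_j}$ of $\Gamma_s=\Gamma_t$ satisfies the same equations, and therefore equals $Y$. Now $0=w(Y)=\sum c_j\theta_j$ shows that $c_j=0$ for $j\notin S$.

For $i\neq k$, the monomial $\inn_w(x_{i;t})$ has non-negative exponents at $S$ and lies in the kernel of $e$. So it involves no $x_{j;s}$ with $c_j>0$. These monomials generate $\Gamma_s$ together with the $y_j$ and just one further element. Hence there is only one $j$ with $c_j>0$, and $c_j=1$ because $e$ is surjective. Thus $Y=\hy_{j;s}$, and \eqref{eq gamma} becomes $\Gamma_{t'}=\Gamma_{\mu_j(s)}$.
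\end{proof}

\begin{proof}[Proof of Lemma \ref{lem extend}]
Let $w^0$ have the weights $v_i$ on $x_{i;t}$ for $i\in S$, and weight $0$ on all other variables of $t$. Then $\theta_t(w^0)$ vanishes on $S$. The matrix of $c$-vectors of $t$ is invertible. So an arbitrarily small change of the weights of the $y_j$ gives a valuation $w$ as in Proposition \ref{prop initial}. For a given cluster variable $u$ and a sufficiently small change, $\inn_w(u)$ consists of terms of $u$ of lowest degree. It is a cluster monomial of the freezing, so this degree is non-negative.
\end{proof}

We record a second consequence. Take $\theta_j>0$ for all $j\notin S$. Then $\inn_w$ sets $\hy_j=0$ for these $j$, and Proposition \ref{prop initial} shows that
\begin{equation}\label{eq proj}
g\in\Delta(B)\quad\Longrightarrow\quad g|_S\in\Delta(B_S),
\end{equation}
where $B_S$ is the principal submatrix on $S$. This fact is known; compare \cite{Mu,Q2}.

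\section{Proof of Lemma \ref{lem grading}}\label{sect grading}

In order to argue by induction, we work in this section with any seed pattern of geometric type whose extended exchange matrix has full rank. This class is closed under freezing, and theta functions are defined for it by the formula in (T1). We omit the subscript of $\theta_t$ when $t$ is the initial seed.

\subsection{Maximal valuations}
Call a monomial valuation $w$ \emph{reachable} if $\theta_t(w)\ge0$ for some seed $t$. The vectors $\theta_t(w)$ change by the rule \eqref{eq trop} for the matrix $-B$. Thus $w$ is reachable if and only if $\theta(w)\in\Delta(-B)$.

Call a theta function \emph{signed} if its index lies in $\Delta(B)\cup-\Delta(-B)$, that is, if its index is non-negative or non-positive in some seed. If $Q$ has a reddening sequence, then every signed theta function is a cluster monomial, by (T4).

Let $X$ be a finite set of nonzero elements of the upper cluster algebra. Write $w\le_X w'$ if $w$ and $w'$ agree on the frozen variables and $w(f)\le w'(f)$ for all $f\in X$. We say that $w$ is \emph{$X$-maximal} if $w\le_X w'$ implies $w'=w$. This property is preserved when $X$ is enlarged.

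If $\Theta=\ZZ^n$, then every reachable $w$ is $X$-maximal for some set $X$ of signed theta functions. Indeed, suppose that $\theta_t(w)\ge0$. Let $X$ consist of the cluster $t$ and the functions $\vt_i=x_{i;t}^{-1}F_{-e_i}(\hy_t)$. If $w\le_X w'$, then
\[w(x_{i;t})\le w'(x_{i;t})\le-w'(\vt_i)\le-w(\vt_i)=w(x_{i;t}).\]

\begin{prop}\label{prop path}
Assume that $\Theta=\ZZ^n$ and that every proper full subquiver of every seed has a reddening sequence. Let $p\in\RR^n$ satisfy $Bp\ge0$. Let $w_0$ and $w_1$ be monomial valuations such that $w_0$ is reachable,
\[\langle p,\theta(w_0)\rangle>0\qquad\text{and}\qquad\langle p,\theta(w_1)\rangle\ge0 .\]
Let $X$ be a finite set of signed theta functions that contains the initial cluster and for which $w_0$ is $X$-maximal. Then $w_1\le_X w$ for some reachable $w$.
\end{prop}

\begin{prop}\label{prop max}
Assume that $Q$ has a reddening sequence, and let $X$ be a finite set of cluster monomials. Then every $X$-maximal valuation is reachable.
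\end{prop}

We prove the two propositions together, by induction on $n$. For $n=0$ there is nothing to show.

\begin{proof}[Proof of Proposition \ref{prop path}]
We construct a path of $X$-maximal valuations that starts at $w_0$, and we show that it never leaves the reachable set.

\emph{The path.} Write a valuation as $(a,b)$, where $a$ lists the weights of the initial cluster variables and $b$ those of the frozen variables. For $s\in[0,1]$, put $(\bar a_s,b_s)=(1-s)w_0+sw_1$ and
\[P_s=\{a\mid (a,b_s)(f)\ge(1-s)w_0(f)+sw_1(f)\text{ for all }f\in X\}.\]
This set is defined by linear inequalities in which only the constant terms depend on $s$, and they do so affinely. It contains $\bar a_s$, because $w(f)$ is a concave function of the weights. Since $w_0$ is $X$-maximal, $P_0$ is a point. Hence all $P_s$ are bounded.

Choose a linear form with positive coefficients that is not constant on any edge of any $P_s$. Let $a_s$ be the point of $P_s$ where it is largest, and let $\nu_s=(a_s,b_s)$. Then $s\mapsto\nu_s$ is a continuous piecewise linear path with $\nu_0=w_0$ and $w_1\le_X\nu_1$. As $X$ contains the initial cluster, each $\nu_s$ is $X$-maximal and $a_s\ge\bar a_s$. Moreover,
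\[\langle p,\theta(\nu_s)\rangle=(1-s)\langle p,\theta(w_0)\rangle+s\langle p,\theta(w_1)\rangle+\langle Bp,a_s-\bar a_s\rangle .\]
Therefore $\theta(\nu_s)\neq0$ for $s<1$.

\emph{Local form.} Suppose that $s<1$ and $\theta_t(\nu_s)\ge0$. Let $S$ be the set on which $\theta_t(\nu_s)$ vanishes. It is a proper subset, so the freezing $(t,S)$ has a reddening sequence. For $f\in X$, the initial form $f^\dagger$ of $f$ for $\nu_s$ in the seed $t$ is obtained by setting $\hy_{j;t}=0$ for $j\notin S$. By (T2) and by \eqref{eq proj} for $\pm B_t$, it is a signed theta function of the freezing. Hence it is a cluster monomial of the freezing. For any weights $w'$ on the seed $t$ and all small $\epsilon>0$, we have
\begin{equation}\label{eq local}
(\nu_s+\epsilon w')(f)=\nu_s(f)+\epsilon\,w'(f^\dagger)\qquad(f\in X).
\end{equation}
In the seed $t$, we can write $\nu_{s+\epsilon}=\nu_s+\epsilon w'$ for small $\epsilon>0$ and a fixed $w'$.

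\emph{The path stays reachable for a short time.} By \eqref{eq local} and the maximality of $\nu_{s+\epsilon}$, the valuation $w'$ of the freezing is maximal with respect to $\{f^\dagger\mid f\in X\}$. By Proposition \ref{prop max} in smaller rank, mutations in $S$ lead to a seed $t'$ with $w'(\hy_{j;t'})\ge0$ for all $j\in S$. These mutations do not change $\theta_t(\nu_s)$, which is positive outside $S$. Thus $\theta_{t'}(\nu_{s+\epsilon})\ge0$ for small $\epsilon>0$.

\emph{The path stays reachable on linear pieces.} Divide $[0,1]$ into finitely many intervals on which all functions $s\mapsto\nu_s(f)$, $f\in X$, are affine. Suppose that the parameter $s$ above is interior to one of these intervals. We claim that $\theta_t(\nu_{s'})$ vanishes on $S$ for all $s'$ near $s$.

Let $\bar\nu$ be the midpoint of $\nu_{s-\epsilon}$ and $\nu_{s+\epsilon}$, formed in the seed $t$. Concavity gives $\nu_s\le_X\bar\nu$, so $\bar\nu=\nu_s$. Hence $\nu_{s\pm\epsilon}=\nu_s\pm\epsilon w'$, and \eqref{eq local} shows that every $f^\dagger$ is homogeneous for $w'$. Suppose that $w'(\hy_{j;t})\neq0$ for some $j\in S$. Since $f^\dagger$ is also a Laurent polynomial after mutation at $j$, the coefficient in $f^\dagger$ of any negative power of $x_{j;t}$ is divisible by $1+\hy_{j;t}$. But a nonzero homogeneous Laurent polynomial has only homogeneous factors. So no $f^\dagger$ contains a negative power of $x_{j;t}$. By \eqref{eq local}, a small increase of the weight of $x_{j;t}$ then contradicts the maximality of $\nu_s$. This proves the claim.

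Consequently, in the interior of the interval, the condition $\theta_t(\nu_s)\ge0$ is open as well as closed. If it holds at one interior point, it holds on the whole closed interval. Together with the previous step, this carries reachability from $\nu_0$ to $\nu_1$, one interval at a time. Take $w=\nu_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop max}]
Let $w$ be $X$-maximal. We may assume that $\theta(w)\ne0$. We first find a seed $t$ and a vector $p\neq0$ with $B_tp\ge0$ and $\langle p,\theta_t(w)\rangle\ge0$.

If $B$ is singular, take $p$ in its kernel, with the appropriate sign. Otherwise all $B_t$ are invertible. Let $w^\circ$ be the valuation that agrees with $w$ on the frozen variables and has $\theta(w^\circ)=0$. For each seed $t$, let $N_t$ be the vector with entries $w^\circ(x_{i;t})-w(x_{i;t})$, so that $\theta_t(w)=-B_t^TN_t$. If all $N_t$ were non-negative, then $w\le_X w^\circ$, which is impossible. So some $N_t$ has a negative $i$-th entry, and $p=B_t^{-1}e_i$ has the required properties.

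Take $t$ as the initial seed. By (T4), both the positive and the negative orthant lie in $\Delta(-B_t)$. Hence there is a reachable $w_0$ with $\langle p,\theta_t(w_0)\rangle>0$. Enlarge $X$ so that it contains the cluster $t$ and so that $w_0$ is $X$-maximal. By (T4), Proposition \ref{prop path} applies with $w_1=w$. It gives a reachable $w'$ with $w\le_X w'$, and $w'=w$ by maximality.
\end{proof}

\subsection{The grading}
Let $Q$ be as in Lemma \ref{lem grading}. For a cluster variable $u=x^gF(\hy)$, the polynomial $F$ has a monomial $\hy^d$ that is divisible by all its other monomials \cite{DWZ}. The vector $\check g(u)=g+Bd$ is the $g$-vector of $u$ for the matrix $-B$, by \cite[Proposition 5.3]{FZ4}. So $\Delta(-B)$ and the vectors $\check g(u)$ generate the same closed convex cone $C$. Let $D$ be the dual cone of $C$. It is contained in $\RR_{\ge0}^n$.

\begin{prop}\label{prop sign}
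If $Bp\ge0$ and $p$ has a negative entry, then $\langle p,\theta\rangle\le0$ for all $\theta\in\Delta(-B)$.
\end{prop}

\begin{proof}
Otherwise there is a reachable $w_0$ with $\langle p,\theta(w_0)\rangle>0$. Choose $w_1$ such that all entries of $\theta_1=\theta(w_1)$ are negative and $\langle p,\theta_1\rangle>0$. Let $X_0\subset X_1\subset\cdots$ be sets as in Proposition \ref{prop path} whose union contains all cluster variables. For each $k$ we obtain a reachable $w^{(k)}$ with $w_1\le_{X_k}w^{(k)}$. Let $N_k$ be the difference $w^{(k)}-w_1$ of the weights of the initial cluster variables. Then
\[\theta_1+B^TN_k\in\Delta(-B).\]
The $N_k$ are bounded, since the set $P_1$ belonging to $X_0$ is bounded.

For a cluster variable $u\in X_k$, the value $w_1(u)$ is attained at the monomial $x^g\hy^d$. Therefore
\[w_1(u)\le w^{(k)}(u)\le w^{(k)}(x^g\hy^d)=w_1(u)+\langle\check g(u),N_k\rangle ,\]
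and $\langle\check g(u),N_k\rangle\ge0$. Thus a limit point $N$ of the $N_k$ satisfies $N\in D$ and $\theta_1+B^TN\in C$.

Suppose that $D\neq0$. Apply von Neumann's minimax theorem to the skew-symmetric form $B$ on the compact convex set of vectors in $D$ whose entries have sum $1$. The value of this game is zero, so there is a nonzero $q\in D$ with $\langle q,B^TN'\rangle\le0$ for all $N'\in D$. This gives the contradiction
\[0\le\langle q,\theta_1+B^TN\rangle\le\langle q,\theta_1\rangle<0 .\]

Hence $D=0$. By compactness, the dual cone of finitely many of the $\check g(u)$ is already zero. So $N_k=0$ for large $k$, and $\theta_1\in\Delta(-B)$. Let $G$ be the matrix of $g$-vectors of a cone that contains $\theta_1$. Its rows are sign-coherent, so all its entries are non-positive. The $c$-vectors of the same seed are sign-coherent and form the dual basis \cite{DWZ,NZ}, so they are all negative. Thus the opposite quiver of $Q$ has a reddening sequence. By (T4) so does $Q$, contrary to the hypothesis.
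\end{proof}

\begin{proof}[Proof of Lemma \ref{lem grading}]
Suppose that $B$ is invertible, and let $p=B^{-1}(1,\dots,1)^T$. The sum of the entries of $p$ is $\langle p,Bp\rangle=0$, so $p$ has entries of both signs. This contradicts Proposition \ref{prop sign}, since every $e_i$ lies in $\Delta(-B)$.

So the kernel of $B$ contains a vector $p$ with a negative entry. Put $v=-p$. Every cluster variable $u$ is homogeneous of degree $\langle v,\check g(u)\rangle$, and this number is non-negative by Proposition \ref{prop sign}.
\end{proof}

\end{document}
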